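# An elementary proof of the uniform bounds for norms of sums of independent random functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the uniform probability and moment bounds of Goldenshluger and Lepski for $\mathbb L_s$-norms of empirical processes, for every $s\ge1$. The original proof uses the Talagrand–Bousquet concentration inequality and Rosenthal's inequality with a constant of optimal order. We replace both by one induction on the number of summands, which needs only convexity and Taylor's formula. The entropy factors become smaller, and two regularity assumptions on the weights are no longer needed.

## 1. Introduction

### 1.1. General setting

Consider a random linear map $\theta\mapsto\xi_\theta$ between linear spaces $\mathfrak H$ and $\mathfrak S$, and a sub-additive functional $\Psi:\mathfrak S\to\mathbb R_+$. Suppose that each variable $\Psi(\xi_\theta)$ obeys a Bernstein-type inequality

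$$
\mathbb P\{\Psi(\xi_\theta)\ge U(\theta)+z\}\le g\Big(\frac{z^2}{A^2(\theta)+B(\theta)z}\Big),\qquad z>0. \tag{1.1}
$$

Goldenshluger and Lepski (2011), cited below as GL, showed that an explicit multiple of $U$ then bounds $\Psi(\xi_\theta)$ simultaneously over any parameter set of moderate entropy. The multiple can be taken close to one when $A$ and $B$ are small compared with $U$.

### 1.2. Norms of empirical processes

Let $(\mathcal T,\tau)$ and $(\mathcal X,\nu)$ be $\sigma$-finite measure spaces, and let $X,X_1,\dots,X_n$ be i.i.d. in $\mathcal X$ with $\nu$-density $f$. A jointly measurable weight $w$ on $\mathcal T\times\mathcal X$ defines the random function

$$
\xi_w(t)=\sum_{i=1}^n\,[w(t,X_i)-\mathbb Ew(t,X)].
$$

The main result of GL, their Theorem 2, is a uniform bound on the $\mathbb L_s(\tau)$-norms $\|\xi_w\|_s$ over a class of weights. It combines the general principle above (their Proposition 2) with inequality (1.1) for a single weight (their Theorem 1). Their Theorem 3 is its data-driven version.

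The difficulty lies in the single-weight inequality for $s\ge2$. For $A/U$ to be small, the leading term of $A^2$ has to be the *weak* variance, that is, the largest variance of a linear functional of norm one. GL write the norm as the supremum of an empirical process and apply Bousquet's (2002) form of Talagrand's (1996) inequality, which is proved by the entropy method. They then bound $\mathbb E\|\xi_w\|_s$ by Rosenthal's inequality with the constant of Johnson, Schechtman and Zinn (1985).

The direct martingale bounds of Yurinskii (1974) and Pinelis (1994) involve the second moment of the norm instead of the weak variance. As GL explain in their Remark 4, such bounds suffice only for $s<2$. In Hilbert space, Janz (2026) obtains a martingale inequality with the weak variance by mixing log-determinant supermartingales. The general theory of upper functions in Lepski (2012) takes a pointwise inequality as a hypothesis. We know of no earlier proof of the GL bounds for all $s$ that avoids Talagrand-type concentration.

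### 1.3. Summary of results and organization of the paper

Our starting point is that concentration around the mean is more than the theorem needs. It is enough to control deviations above an explicit level, and this can be done by following the process

$$
\sqrt{H^2(S_k)+(n-k)v},\qquad k=0,\dots,n.
$$

Here $S_k$ are the partial sums, $H$ is a smoothed norm, and $v$ is chosen to make the process a supermartingale. By convexity, its conditional variances exceed the weak variance only by terms whose sum telescopes. This is Lemma 1. It gives the level and the tail together, with the numerical coefficients of Bousquet's inequality.

The ingredients have precedents.

- The comparison of squares in (5.2) is used for leave-one-out differences of suprema; see Bousquet (2002) and Boucheron, Lugosi and Massart (2013, Chapter 11).
- Square-root potentials containing the remaining time occur in online optimization; see Abernethy et al. (2008).
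- Splitting a Taylor remainder as in (5.5) is a known route to Rosenthal's inequality; see Pinelis (2012, Lemma 1).
- The argument for $s<2$ is the classical bounded-differences argument.
- The passage to uniform bounds is standard chaining and peeling, as in GL, but without their localization to small balls. The deduction of the random bound follows GL.

Section 2 states the general bounds. Section 3 states Theorems 1–3, numbered as in GL. The proofs are in Sections 4–6, and two applications of Hölder's inequality are left to the Appendix. We do not revisit GL's applications to particular classes of weights or to regression-type processes.

## 2. Uniform bounds in general setting

**Assumption 1.** Inequality (1.1) holds for every $\theta\in\mathfrak H$, where $U,A,B$ are nonnegative and $g$ decreases to $g(\infty)=0$.

**Assumption 2.** The parameter set is $\Theta=\phi[\mathbb Z]$, where $\mathbb Z$ is a totally bounded subset of a metric space $(\mathfrak Z,\mathrm d)$, and
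$$0<r:=\inf_\Theta U\le R:=\sup_\Theta U<\infty.$$

Fix $\epsilon\in(0,1]$ and $q\ge1$ throughout, and write $\Psi_\zeta=\Psi(\xi_{\phi[\zeta]})$. For $Z\subseteq\mathbb Z$, let $N_Z(\delta)$ be the least number of balls of $\mathfrak Z$ of radius $\delta$ that cover $Z$. For $F=U,A,B$ put

$$
\Lambda_F(Z)=\sup_{\zeta\in Z}F(\phi[\zeta])\ \vee\sup_{\zeta\ne\zeta'\in Z}\frac{F(\phi[\zeta]-\phi[\zeta'])}{\mathrm d(\zeta,\zeta')}. \tag{2.1}
$$

Let $t_k=9\cdot2^{k-3}k^{-2}$, so that $1=t_3\le t_4\le\cdots$, and set

$$
G_Z(y)=\sum_{k\ge3}N_Z(\epsilon2^{-k})\,g\big(\tfrac74t_ky\big).
$$

### Key propositions

**Proposition 1.** *Let Assumption 1 hold, and let $\zeta\mapsto\Psi_\zeta$ be a.s. continuous on a totally bounded set $Z$. Suppose that $\Lambda_U(Z)\le\varkappa$, $\Lambda_A(Z)\le\alpha$ and $\Lambda_B(Z)\le\beta$, where $\varkappa>0$. Then for all $y>0$*

$$
\mathbb P\Big\{\sup_{\zeta\in Z}\Psi_\zeta\ge(1+\epsilon)(\varkappa+2\alpha\sqrt y+2\beta y)\Big\}\le G_Z(y).
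$$

Introduce the slices $\mathbb Z_a=\{\zeta\in\mathbb Z:\ a/2<U(\phi[\zeta])\le a\}$. The structural condition of GL is

$$
\Lambda_U(\mathbb Z_a)\le a\qquad\text{for all }a\in[r,R]. \tag{2.2}
$$

Let $\lambda_F=\sup_{a\in[r,R]}a^{-1}\Lambda_F(\mathbb Z_a)$ for $F=A,B$. We take these two numbers to be finite, since otherwise there is nothing to prove. Define

$$
u_\epsilon=2^\epsilon(1+\epsilon),\qquad C(y)=1+2\lambda_A\sqrt y+2\lambda_By,
$$

$$
\Psi^*(y)=\sup_{\zeta\in\mathbb Z}\{\Psi_\zeta-u_\epsilon C(y)U(\phi[\zeta])\}.
$$

A finite set $\mathcal G\subset(0,\infty)$ is called a *grid* if every $\zeta\in\mathbb Z$ lies in a slice $\mathbb Z_a$ with $a\in\mathcal G$ and $a\le2^\epsilon U(\phi[\zeta])$.

**Proposition 2.** *Let Assumptions 1 and 2 and condition (2.2) hold, and let $\zeta\mapsto\Psi_\zeta$ be a.s. continuous on each slice. Then for every grid $\mathcal G$ and all $y>0$*

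$$
\mathbb P\{\Psi^*(y)\ge0\}\le\sum_{a\in\mathcal G}G_{\mathbb Z_a}(y),
$$

$$
\mathbb E[\Psi^*(y)]_+^q\le[(1+\epsilon)C(y)]^q\sum_{a\in\mathcal G}a^q\,q\int_1^\infty(x-1)^{q-1}G_{\mathbb Z_a}(xy)\,dx.
$$

**Remark 1.** Proposition 2 of GL has, in place of $G_Z(y)$, the larger quantity
$$N_{\mathbb Z}(\epsilon/8)\Big[g(y)+\sum_{k\ge1}N_Z^2(\epsilon2^{-k})g(t_ky)\Big].$$
It corresponds to the grid $\{r2^{\epsilon j}:1\le j\le1\vee\lceil\epsilon^{-1}\log_2(R/r)\rceil\}$. For $\epsilon=1$ the point $r$ has to be added, there as here, because the half-open slices miss the set $\{U=r\}$. Path continuity is the form of the continuity hypothesis given in their Remark 2.

## 3. Uniform bounds for norms of empirical processes

Fix $s\in[1,\infty)$. For $m\ge1$ define

$$
M_m(w)=\sup_x\|w(\cdot,x)\|_{\mathbb L_m(\tau)}\vee\sup_t\|w(t,\cdot)\|_{\mathbb L_m(\nu)},
$$

and let $M'_m(w)$ be the same quantity with $f\,d\nu$ in place of $d\nu$. Put

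$$
\Sigma_s(w)=\big\|(\mathbb Ew^2(\cdot,X))^{1/2}\big\|_s,\qquad p=\frac{2s}{s+2},\qquad c_1=\frac{15s}{\ln s}\quad(s>2).
$$

We omit the argument $w$ when no confusion can arise.

### 3.1. Probability bound for a fixed weight

Define

$$
\rho(w)=\begin{cases}\sqrt n\,\Sigma_s\wedge4n^{1/s}M_s,&s<2,\\ \sqrt n\,M_2,&s=2,\\ c_1\,[\sqrt n\,\Sigma_s+2n^{1/s}M_s],&s>2.\end{cases}
$$

**Theorem 1.** *If $M_s(w)<\infty$, then for all $z>0$*

$$
\mathbb P\{\|\xi_w\|_s\ge\rho+z\}\le\begin{cases}\exp\Big\{-\dfrac{z^2}{2nM_s^2}\Big\},&s<2,\\[3mm] \exp\Big\{-\dfrac{z^2}{2n(M'_p)^2+8\rho M_s+\frac43M_sz}\Big\},&s\ge2.\end{cases}
$$

**Remark 2.** For $s=2$ this is exactly the inequality in Theorem 1 of GL. For other $s$ the level $\rho$ is the same and the denominator is smaller. The proof also works with $c_1=4s/\ln s$.

### 3.2. Uniform nonrandom bound

When $s\ge2$, assume from now on that $f\le\mathrm f_\infty$, where $\mathrm f_\infty\ge1$. The functions $U,A,B$ are those of GL:

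| | $U(w)$ | $A^2(w)$ | $B(w)$ |
|---|---|---|---|
| $s<2$ | $4n^{1/s}M_s$ | $37nM_s^2$ | $0$ |
| $s=2$ | $\rho$ | $2\mathrm f_\infty^2nM_1^2+8\sqrt nM_2^2$ | $\frac43M_2$ |
| $s>2$ | $\rho$ | $2c_3\mathrm f_\infty^2[nM_p^2+4\sqrt nM_2M_s+8n^{1/s}M_s^2]$ | $\frac43c_3M_s$ |

Here $c_3$ may be any constant with $c_3\ge c_1$, in particular the one GL use. Let $\mathcal W=\phi[\mathbb Z]$ be a class of weights satisfying Assumption 2. We keep the notation of Section 2, so that now

$$
\Psi^*(y)=\sup_{w\in\mathcal W}\{\|\xi_w\|_s-u_\epsilon C(y)U(w)\}.
$$

Put

$$
J=1\vee\log_2\frac Rr,\qquad K=\frac{2^{q(\epsilon+1)}\Gamma(q+1)}{2^{q\epsilon}-1},\qquad L=\sum_{k\ge3}N_{\mathbb Z}(\epsilon2^{-k})e^{-t_k/2}.
$$

**Theorem 2.** *If (2.2) holds, then for all $y\ge1$*

$$
\mathbb P\{\Psi^*(y)\ge0\}\le\epsilon^{-1}JL\,e^{-y/2},\qquad
\mathbb E[\Psi^*(y)]_+^q\le K\,[u_\epsilon RC(1)]^q\,L\,e^{-y/2}.
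$$

**Remark 3.** Theorem 2 of GL is this statement with $L$ replaced by the larger number
$$N_{\mathbb Z}(\epsilon/8)\Big[1+\sum_{k\ge1}N_{\mathbb Z}^2(\epsilon2^{-k})e^{-t_k/2}\Big].$$
Their separability and continuity assumptions (A1) and (A2) are not needed.

### 3.3. Uniform random bound

For $s>2$ the function $U$ depends on $f$. Its empirical version is

$$
\hat U(w)=c_1\Big[\Big\|\Big(\sum_{i=1}^nw^2(\cdot,X_i)\Big)^{1/2}\Big\|_s+2n^{1/s}M_s(w)\Big].
$$

Let $\tilde U,\tilde A,\tilde B$ be any majorants of the functions $U,A,B$ for the exponent $s/2$. By Lemma 2(b) below, this includes the choice made in GL. For $F=\tilde U,\tilde A,\tilde B$, define $\tilde\Lambda_F$ by (2.1) with $\phi^2$ in place of $\phi$. Keeping the same slices, put $\tilde\lambda_F=\sup_{a\in[r,R]}a^{-2}\tilde\Lambda_F(\mathbb Z_a)$.

**Theorem 3.** *Let $s>2$ and let (2.2) hold. Suppose that $\gamma>0$ and $y_\gamma\ge1$ satisfy*

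$$
\eta:=4c_1(1+\epsilon)\gamma<1,\qquad\tilde\lambda_{\tilde U}\le\gamma^2,\qquad\tilde\lambda_{\tilde A}\sqrt{y_\gamma}+\tilde\lambda_{\tilde B}\,y_\gamma=\gamma^2.
$$

*(i) For $1\le y\le y_\gamma$,*

$$
\mathbb E\sup_{w\in\mathcal W}\Big[\|\xi_w\|_s-\frac{u_\epsilon C(y)}{1-\eta}\hat U(w)\Big]_+^q\le(K+1)[2u_\epsilon RC(y)]^qJL\,e^{-y/2}.
$$

*(ii) For every $\mathcal W_0\subseteq\mathcal W$,*

$$
\mathbb E\sup_{\mathcal W_0}\hat U^q\le(1+\eta)^q\sup_{\mathcal W_0}U^q+\Big[3c_1\sqrt n\,\sup_{\mathcal W_0}M_s\Big]^qJL\,e^{-y_\gamma/2}.
$$

**Remark 4.** This is Theorem 3 of GL with the smaller factor $L$ and one corrected constant. In (ii) they have $c_1+2$ in place of $3c_1$, because their proof drops the factor $c_1$ from the second term of $\hat U$.

Some correction is necessary. Let $\mathcal T$ be a point of unit mass, $X$ uniform on $[0,1]$, and $\mathcal W=\{\mathbf 1_{[0,1/4]}\}$. Take $s=3$, $n=30^6$, $\epsilon=1/2$ and $\gamma=2/(17c_1)$. Then $\operatorname{ess\,sup}\hat U=32c_1n^{1/3}$ exceeds both $(1+\eta)U=29c_1n^{1/3}$ and $(c_1+2)\sqrt nM_3$. So the printed constant fails for large $q$.

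## 4. Proofs of Propositions 1 and 2

### 4.1. Proof of Proposition 1

Put $c=\frac74(\alpha\sqrt y+\beta y)$. Note that $z\ge A\sqrt x+Bx$ implies $z^2\ge x(A^2+Bz)$. Hence, if $U(\theta)\le\delta\varkappa$, $A(\theta)\le\delta\alpha$ and $B(\theta)\le\delta\beta$, then (1.1) gives

$$
\mathbb P\{\Psi(\xi_\theta)>\delta(\varkappa+t_kc)\}\le g\big(\tfrac74t_ky\big),\qquad k\ge3. \tag{4.1}
$$

Form $T_k$ by choosing one point of $Z$ in each ball of a minimal $\epsilon2^{-k}$-cover. For $k\ge4$, assign to each $\zeta\in T_k$ a point $\zeta'\in T_{k-1}$ with $\mathrm d(\zeta,\zeta')\le\epsilon2^{2-k}$. Apply (4.1) to

- $\theta=\phi[\zeta]$ for $\zeta\in T_3$, with $\delta=1$;
- $\theta=\phi[\zeta]-\phi[\zeta']$ for $\zeta\in T_k$, $k\ge4$, $\zeta\ne\zeta'$, with $\delta=\epsilon2^{2-k}$.

By sub-additivity, outside an event of probability at most $G_Z(y)$,

$$
\max_{T_3}\Psi_\zeta\le\varkappa+c,\qquad\max_{T_k}\Psi_\zeta\le\max_{T_{k-1}}\Psi_\zeta+\epsilon2^{2-k}(\varkappa+t_kc)\quad(k\ge4).
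$$

We have $\sum_{k\ge4}2^{2-k}=\frac12$ and
$$\sum_{k\ge4}2^{2-k}t_k=\frac92\sum_{k\ge4}k^{-2}\le\frac92\int_{7/2}^\infty\frac{dx}{x^2}=\frac97.$$
Since $\bigcup_kT_k$ is dense in $Z$ and $\epsilon\le1$, it follows that

$$
\sup_Z\Psi_\zeta\le\big(1+\tfrac\epsilon2\big)\varkappa+\big(1+\tfrac{9\epsilon}7\big)c<(1+\epsilon)(\varkappa+2\alpha\sqrt y+2\beta y).\qquad\square
$$

### 4.2. Proof of Proposition 2

The variable $\Psi^*(y)$ is measurable, because on each slice the supremum can be restricted to a countable dense subset of the graph of $U\circ\phi$. Let $Q_a=\sup_{\mathbb Z_a}\Psi_\zeta$. By the definition of a grid,

$$
\Psi^*(y)\le\max_{a\in\mathcal G}\,[Q_a-(1+\epsilon)aC(y)].
$$

Proposition 1 applies to $\mathbb Z_a$ with $(\varkappa,\alpha,\beta)=(a,a\lambda_A,a\lambda_B)$. This is so for every $a>0$, since $\mathbb Z_a$ is empty for $a<r$ and is contained in $\mathbb Z_R$ for $a>R$. For $x\ge1$ we have $xC(y)\ge C(xy)$, and therefore

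$$
\mathbb P\{Q_a\ge x(1+\epsilon)aC(y)\}\le G_{\mathbb Z_a}(xy).
$$

Taking $x=1$ and summing over $a\in\mathcal G$ gives the first assertion. For the second, use

$$
\mathbb E[Q-c]_+^q=c^q\,q\int_1^\infty(x-1)^{q-1}\mathbb P\{Q\ge cx\}\,dx
$$

with $Q=Q_a$ and $c=(1+\epsilon)aC(y)$, and sum again. $\square$

## 5. Proof of Theorem 1

### 5.1. Preliminaries

**Lemma 1.** *Let $Y,Y_1,\dots,Y_n$ be i.i.d. centered random vectors in a separable Banach space, and let $S_k=Y_1+\dots+Y_k$. Suppose that $\|Y\|\le b$ and that $\mathbb E\,l(Y)^2\le\sigma^2$ for all linear functionals $l$ of norm at most one. Let $H\ge0$ be a convex $1$-Lipschitz function such that, for some $v\ge0$,*

$$
\mathbb EH^2(u+Y)\le H^2(u)+v\qquad\text{for all }u. \tag{5.1}
$$

*Then for all $z>0$*

$$
\mathbb P\Big\{H(S_n)\ge\sqrt{H^2(0)+nv}+z\Big\}\le\exp\Big\{-\frac{z^2}{2n\sigma^2+4b\sqrt{nv}+\frac23bz}\Big\}.
$$

*Proof.* The functions $F_k=\sqrt{H^2+kv}$ are convex and $1$-Lipschitz. Put $\delta_k=\sqrt{kv}-\sqrt{(k-1)v}$. By (5.1) and concavity of the square root,

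$$
\mathbb EF_{k-1}(u+Y)\le F_k(u)\le F_{k-1}(u)+\delta_k.
$$

Fix $u$ and $k\ge1$. Let $D=F_{k-1}(u+Y)-F_{k-1}(u)$, and let $l$ be a subgradient of $F_{k-1}$ at $u$. Then $\|l\|\le1$ and $-b\le l(Y)\le D\le b$, so

$$
D^2-l(Y)^2=[D+l(Y)][D-l(Y)]\le2b\,[D-l(Y)]. \tag{5.2}
$$

Since $\mathbb E\,l(Y)=0$ and $\mathbb ED\le\delta_k$, we get $\mathbb ED^2\le\sigma^2+2b\delta_k$.

For $0<\lambda<3/b$ put $\psi=\lambda^2/[2(1-\lambda b/3)]$. The exponential series and the bound $j!\ge2\cdot3^{j-2}$ give $\mathbb Ee^{\lambda D}\le1+\lambda\mathbb ED+\psi\mathbb ED^2$. As $F_{k-1}(u)+\mathbb ED\le F_k(u)$, this yields

$$
\mathbb E\,e^{\lambda F_{k-1}(u+Y)}\le\exp\{\lambda F_k(u)+\psi(\sigma^2+2b\delta_k)\}. \tag{5.3}
$$

Apply (5.3) conditionally with $u=S_{n-k}$, for $k=1,\dots,n$ in turn. The $\delta_k$ sum to $\sqrt{nv}$, so

$$
\mathbb E\,e^{\lambda H(S_n)}\le\exp\{\lambda F_n(0)+\psi V\},\qquad V=n\sigma^2+2b\sqrt{nv}.
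$$

We may assume $V>0$, since otherwise $Y=0$. Take $\lambda=z/(V+bz/3)$, for which $\psi V=\lambda z/2$. Markov's inequality bounds the probability in the lemma by $e^{-\lambda z/2}$, as required. $\square$

The next lemma is proved in the Appendix.

**Lemma 2.** *Let $s\ge2$.*

*(a) If $\|l\|_{s/(s-1)}\le1$, then $\mathbb E\big(\int w(t,X)l(t)\,\tau(dt)\big)^2\le(M'_p)^2$.*

*(b) If $f\le\mathrm f_\infty$ and $\mathrm f_\infty\ge1$, then $M'_p\le\mathrm f_\infty M_p$ and $\Sigma_s\le\mathrm f_\infty^{1/2}M_2$.*

### 5.2. Proof of Theorem 1

A jointly measurable $w$ involves only countably many measurable subsets of $\mathcal T$, so we may take $\mathbb L_s(\tau)$ to be separable. Put $Y=w(\cdot,X)-\mathbb Ew(\cdot,X)$. Then $\xi_w=S_n$ and $\|Y\|_s\le b:=2M_s$.

For $s\ge2$, Lemma 2(a) allows $\sigma=M'_p$ in Lemma 1. In this range it therefore suffices to find a convex $1$-Lipschitz function $H\ge\|\cdot\|_s$ satisfying (5.1) with

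$$
H^2(0)+nv\le\rho^2. \tag{5.4}
$$

**1. Case $s=2$.** Take $H=\|\cdot\|_2$ and $v=M_2^2$. Then (5.4) is an equality, and
$$\mathbb E\|u+Y\|_2^2=\|u\|_2^2+\mathbb E\|Y\|_2^2\le\|u\|_2^2+v.$$

**2. Case $s>2$.** Let $\mu=s/\ln s>1$, and take

$$
H(u)=(\|u\|_s^s+h^s)^{1/s},\qquad h=3\mu n^{1/s}b,\qquad v=s\big(\sqrt s\,\Sigma_s^2+n^{2/s-1}b^2\big).
$$

This $H$ is convex and $1$-Lipschitz. For real $x,y$, either $|x|+|y|\le(1+\frac1{2\mu})|x|$ or $|x|+|y|\le3\mu|y|$. Also $(1+\frac1{2\mu})^{s-2}\le e^{s/(2\mu)}=\sqrt s$. Taylor's formula therefore gives

$$
\begin{aligned}
|x+y|^s-|x|^s-s|x|^{s-2}xy&\le\tfrac{s^2}2(|x|+|y|)^{s-2}y^2\\
&\le\tfrac{s^2}2\big[\sqrt s\,|x|^{s-2}y^2+(3\mu)^{s-2}|y|^s\big].
\end{aligned} \tag{5.5}
$$

Substitute $x=u(t)$ and $y=Y(t)$, take expectations and integrate over $t$. The linear term vanishes, and $\int|u|^{s-2}\,\mathbb EY^2\,d\tau\le\|u\|_s^{s-2}\Sigma_s^2$ by Hölder's inequality. Hence

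$$
\begin{aligned}
\mathbb EH^s(u+Y)&\le H^s(u)+\tfrac{s^2}2\big[\sqrt s\,\|u\|_s^{s-2}\Sigma_s^2+h^{s-2}n^{2/s-1}b^2\big]\\
&\le H^s(u)+\tfrac s2H^{s-2}(u)\,v\ \le\ (H^2(u)+v)^{s/2}.
\end{aligned}
$$

By Jensen's inequality this implies (5.1). Finally, $\ln s\le2s^{1/4}$ gives $s\le s^{3/2}\le4\mu^2$, so

$$
H^2(0)+nv=s^{3/2}n\Sigma_s^2+(9\mu^2+s)n^{2/s}b^2\le16\mu^2\big(\sqrt n\,\Sigma_s+n^{1/s}b\big)^2\le\rho^2.
$$

**3. Case $s<2$.** Here no variance estimate is needed. Take $F_k(u)=\mathbb E\|u+S_k\|_s$. Any two values of $Y$ are at distance at most $2M_s$. Thus $F_{k-1}(u+Y)$ ranges in an interval of length $2M_s$, and its mean is $F_k(u)$.

Hoeffding's (1963) lemma states that $\mathbb Ee^{\lambda(W-\mathbb EW)}\le e^{\lambda^2c^2/8}$ if $W$ ranges in an interval of length $c$. So in place of (5.3) we have

$$
\mathbb E\,e^{\lambda F_{k-1}(u+Y)}\le\exp\{\lambda F_k(u)+\lambda^2M_s^2/2\}.
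$$

The same iteration, with $\lambda=z/(nM_s^2)$, gives the required tail above the level $\mathbb E\|\xi_w\|_s$.

It remains to bound this level. Let $\Delta_i=w(t,X_i)-w(t,X_i')$, where $(X'_i)$ is an independent copy of the sample, and let $\varepsilon_i$ be independent random signs. Jensen's inequality gives both $\mathbb E|\xi_w(t)|^s\le(n\mathbb Ew^2(t,X))^{s/2}$ and

$$
\mathbb E|\xi_w(t)|^s\le\mathbb E\Big|\sum_i\varepsilon_i\Delta_i\Big|^s\le\mathbb E\Big(\sum_i\Delta_i^2\Big)^{s/2}\le\sum_i\mathbb E|\Delta_i|^s\le2^sn\,\mathbb E|w(t,X)|^s.
$$

Integrating over $t$, we obtain $\mathbb E\|\xi_w\|_s\le\sqrt n\,\Sigma_s\wedge2n^{1/s}M_s\le\rho$. $\square$

## 6. Proofs of Theorems 2 and 3

### 6.1. Proof of Theorem 2

By Theorem 1 and Lemma 2(b), Assumption 1 holds on $\{w:M_s(w)<\infty\}$ with $g(x)=e^{-x}$. Continuity on each slice follows from (2.2), because

$$
\big|\|\xi_w\|_s-\|\xi_{w'}\|_s\big|\le2nM_s(w-w')\le2nU(w-w'). \tag{6.1}
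$$

For $t,y\ge1$ we have $\frac74ty\ge\frac34+\frac t2+\frac y2$. Since $e^{-3/4}<\frac12$,

$$
G_Z(y)\le\tfrac12L\,e^{-y/2}\qquad\text{for all }Z\subseteq\mathbb Z,\ y\ge1. \tag{6.2}
$$

Apply Proposition 2 with the grid $\mathcal G=\{R2^{-\epsilon j}:0\le j\le\epsilon^{-1}\log_2(R/r)\}$. It has at most $2J/\epsilon$ points, which gives the probability bound. The moment bound follows from $C(y)\le yC(1)$ together with

$$
\sum_{a\in\mathcal G}a^q\le\frac{2^{q\epsilon}R^q}{2^{q\epsilon}-1},\qquad q\int_1^\infty(x-1)^{q-1}e^{-xy/2}\,dx=\Gamma(q+1)\Big(\frac2y\Big)^qe^{-y/2}.\qquad\square
$$

### 6.2. Proof of Theorem 3

The triangle inequality and the bound $|\sqrt x-\sqrt{x'}|\le\sqrt{|x-x'|}$ give

$$
|\hat U(w)-U(w)|\le c_1\|\xi_{w^2}\|_{s/2}^{1/2}.
$$

Cover $\mathbb Z$ by at most $2J$ slices $\mathbb Z_a$ with $a=R2^{-j}\in[r,R]$. On each of them apply Proposition 1 to $\|\xi_{\phi^2[\zeta]}\|_{s/2}$, with

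$$
(\varkappa,\alpha,\beta)=a^2(\gamma^2,\tilde\lambda_{\tilde A},\tilde\lambda_{\tilde B}),\qquad y=y_\gamma.
$$

Its hypotheses hold by Theorem 1, Lemma 2(b) and (6.1), all for the exponent $s/2$. The threshold equals $3(1+\epsilon)\gamma^2a^2$, and $a<2U(w)$ on the slice. By (6.2), outside an event $E$ with $\mathbb P(E)\le JLe^{-y_\gamma/2}$,

$$
|\hat U(w)-U(w)|\le c_1\sqrt{3(1+\epsilon)}\,\gamma\cdot2U(w)\le\eta U(w)\qquad\text{for all }w\in\mathcal W. \tag{6.3}
$$

Consequently the positive part in (i) is at most $[\Psi^*(y)]_++u_\epsilon C(y)R\,\mathbf 1_E$ for every $w$. Assertion (i) now follows from Theorem 2 and $(x+x')^q\le2^q(x^q+x'^q)$.

For (ii), use (6.3) off $E$. On $E$ use the bound $\hat U\le c_1(\sqrt n+2n^{1/s})M_s\le3c_1\sqrt nM_s$, which follows from the triangle inequality in $\mathbb L_{s/2}$. $\square$

## Appendix

**Proof of Lemma 2.** (a) This is the usual proof of Young's inequality. With $s'=s/(s-1)$,

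$$
|wl|=\big(|w|^p|l|^{s'}\big)^{1/2}\,\big(|w|^p\big)^{1/s}\,\big(|l|^{s'}\big)^{1/2-1/s},
$$

where the last factor is absent if $s=2$. Hölder's inequality gives, for every $x$,

$$
\Big(\int|w(t,x)l(t)|\,\tau(dt)\Big)^2\le(M'_p)^{2p/s}\int|w(t,x)|^p|l(t)|^{s'}\,\tau(dt).
$$

Put $x=X$ and take expectations. The claim follows from $\mathbb E|w(t,X)|^p\le(M'_p)^p$ and $2p/s+p=2$.

(b) The first bound is immediate, since $p\ge1$. For the second,

$$
\Sigma_s^s\le\sup_t\big(\mathbb Ew^2(t,X)\big)^{s/2-1}\ \mathbb E\|w(\cdot,X)\|_2^2\le\mathrm f_\infty^{s/2-1}M_2^s.\qquad\square
$$
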